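\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{construction}[proposition]{Construction}

\def\kk{{\Bbbk}}
\def\D{{\mathcal D}}
\def\T{{\mathcal T}}
\def\dA{\mathscr A}
\def\dB{\mathscr B}
\def\dE{\mathscr E}
\def\dR{\mathscr R}
\def\La{\Lambda}
\def\eps{\varepsilon}
\def\Tor{\operatorname{Tor}}
\def\Ext{\operatorname{Ext}}
\def\Ker{\operatorname{Ker}}
\def\Cone{\operatorname{Cone}}
\def\HH{\operatorname{HH}}
\newcommand{\prf}{\operatorname{perf}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\Lot}{\otimes^{\mathbf L}}

\title[Smooth realizations with few simple modules]{Smooth realizations of finite-dimensional algebras with few simple modules}
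\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative algebraic geometry, noncommutative resolutions, global dimension, differential graded algebras}
\subjclass[2020]{14A22, 16E10, 16E45, 16P10, 18G80}

\begin{document}

\begin{abstract}
We prove that every split finite-dimensional algebra with $n$ simple modules has the form $eAe,$ where $A$ has finite global dimension and $2n+1$ simple modules. The same holds for split finite-dimensional DG algebras. In particular, every split local algebra has a resolution with three simple modules, and we show that three cannot be replaced by two. As an application, we construct algebras of finite global dimension with two simple modules whose derived categories have arbitrarily large dimension.
\end{abstract}

\maketitle

\section*{Introduction}

A finite-dimensional algebra of infinite global dimension can be viewed as a singular noncommutative scheme, and its singularities can always be resolved. By a theorem of Auslander \cite{Au}, every finite-dimensional algebra $B$ is isomorphic to $eAe$ for an algebra $A$ of finite global dimension and an idempotent $e\in A.$ Dlab and Ringel \cite{DR} showed that Auslander's algebra is quasi-hereditary. Versions of it underlie the categorical resolutions of nonreduced schemes due to Kuznetsov and Lunts \cite{KL} and the smooth realizations of finite-dimensional DG algebras due to Orlov \cite{Or20}.

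The basic measure of the size of a resolution is the rank of its Grothendieck group, that is, the number of simple $A$-modules. The constructions above introduce new vertices for each power of the radical. If $B$ has $n$ simple modules and nilpotency index $c,$ they give up to $nc$ simple modules. Some growth is unavoidable as long as $\prf A$ has a full exceptional collection. Indeed, it follows from a theorem of Rouquier \cite{Ro06} that such a resolution of the exterior algebra on $r$ generators has at least $r$ simple modules, although this algebra is local.

There are, however, smooth algebras without full exceptional collections. Examples with two simple modules go back to Green \cite{G} and Happel \cite{Ha}. Kirkman and Kuzmanovich \cite{KK} found another series of smooth algebras with two simple modules. Orlov \cite{Or23} included it in families $R_{\mathfrak F}$ with moduli, described these families by twisted tensor products, and raised the general problem of constructing smooth algebras that do not come from gluing. At the end of \cite{Or23} he considers smooth realizations of $\kk[\eps]/\eps^2$ with Grothendieck group of rank two. He also notes that the categories $\prf R_{\mathfrak F}$ have dimension at most $3.$ This leads to the question of whether smooth algebras with a small Grothendieck group are necessarily special, and which singularities they can resolve.

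We show that they resolve all of them. Over any field, \emph{every split algebra with $n$ simple modules has a resolution with $2n+1$ simple modules}, whatever its dimension and nilpotency index (see Theorem \ref{main}). The same is true for split finite-dimensional DG algebras (see Theorem \ref{mainDG}). In particular, every split local algebra is the endomorphism algebra of a projective module over a smooth algebra with three simple modules. To our knowledge, no bound depending on $n$ alone was known before, even for $n=1.$

The bound is optimal for local algebras: $\kk[x]/x^m$ has no split resolution with two simple modules when $m\ge5$ (see Theorem \ref{sharp}). For every $n$ there are algebras that require $2n$ simple modules (see Proposition \ref{lower}), and for $n\ge2$ we do not decide between $2n$ and $2n+1.$ The construction also shows that smooth algebras with two simple modules can have derived categories of arbitrarily large dimension (see Theorem \ref{dimension}).

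The proof has two parts. The Auslander algebra of $B$ is the sum of an algebra $\La$ of triangular $c\times c$ matrices and a nilpotent ideal $N.$ In Section \ref{secframes} we transfer the ideal $N$ from $\La$ to any smooth algebra $G$ that carries two suitable chains of modules. We call these data a frame; they depend only on $n$ and $c.$ In Section \ref{secconstr} we write down a frame with $2n+1$ vertices. The $c$ levels of the Auslander algebra are recorded in it by the relative position of lines and hyperplanes in a space of arrows. The idea of controlling homological properties by such configurations comes from \cite{KK} and \cite[Sec.~4.3]{Or23}. Section \ref{seclower} contains the lower bounds, and Section \ref{sectwo} treats algebras with two simple modules.

\section{Preliminaries}

\subsection{Split algebras and resolutions}
Let $\kk$ be an arbitrary field. Ordinary algebras and modules over them are finite-dimensional, and modules are right modules unless we say otherwise. An unadorned tensor product is taken over $\kk.$ For an algebra or a DG algebra $\dA,$ we denote by $\prf\dA$ the triangulated category of perfect modules. We use the terminology of \cite[Sec.~1]{Or23} for DG algebras.

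Put $S_n=\kk\times\dots\times\kk$ ($n$ factors). An algebra $B$ with radical $J$ is called {\sf split} if $B/J\cong S_n$ for some $n.$ Lifting idempotents, we can then write $B=S_n\oplus J.$ Split algebras are the algebras of quivers with relations, and over an algebraically closed field every algebra is Morita equivalent to a split one. A finite-dimensional DG algebra $\dB$ is called {\sf split} if $\dB=S_n\oplus J,$ where $J$ is the radical of the underlying algebra, $S_n$ is a subalgebra in degree zero, $d(S_n)=0,$ and $d(J)\subseteq J$ (cf. \cite[Sec.~5.1]{Or23}).

\begin{definition}
A {\sf resolution} of an algebra $B$ is an algebra $A$ of finite global dimension together with an idempotent $e\in A$ and an isomorphism $eAe\cong B.$
\end{definition}

A resolution gives a fully faithful functor $(-)\Lot_B eA:\prf B\to\prf A.$ If $A$ is split, then it is smooth, and we obtain a smooth realization of $B$ in the sense of \cite[Sec.~1.3]{Or23}. In the opposite direction, there is the functor
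\begin{equation}\label{restr}
\prf A=\D^b(\md A)\longrightarrow\D^b(\md B),\qquad W\mapsto We.
\end{equation}
It is essentially surjective, since $(V\otimes_BeA)e\cong V$ for any complex $V$ of $B$-modules.

\subsection{Extensions by nilpotent bimodules}
Criteria of the following kind are well known (see, e.g., \cite{CLMS, MY}). We give the proof in the form that we need.

\begin{lemma}\label{nilp}
Let $\dA=G\oplus M$ be a finite-dimensional DG algebra, where $M$ is a DG ideal and the DG subalgebra $G$ is an ordinary algebra of finite global dimension. Suppose that some power of the functor $(-)\Lot_GM$ vanishes on $\prf G.$ Then every DG $\dA$-module with finite-dimensional cohomology is perfect. In particular, if $\dA$ is an ordinary algebra, then it has finite global dimension.
\end{lemma}
\begin{proof}
Let $W$ be such a DG module. Define $W'$ by the triangle of DG $\dA$-modules
\[
W'\longrightarrow W\Lot_G\dA\longrightarrow W.
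\]
The middle term is perfect, because $W$ is perfect over $G.$ As a DG $G$-module, it is the sum of $W$ and $W\Lot_GM,$ and the second arrow is the identity on the first summand. Hence $W'\cong W\Lot_GM$ over $G.$ We repeat the construction with $W'$ in place of $W.$ After finitely many steps we reach an acyclic module, so $W$ is perfect.
\end{proof}

\subsection{Triangular matrices}
Fix a semisimple algebra $S$ and an integer $c\ge2.$ Let $\La$ be the algebra of upper triangular $c\times c$ matrices over $S.$ Denote its matrix units by $\eps_{ij},$ $i\le j,$ and put $\eps_i=\eps_{ii}.$ A right DG $\La$-module $W$ is the same as a chain of complexes of right $S$-modules
\[
W^1\to W^2\to\dots\to W^c,\qquad W^j=W\eps_j.
\]
We put $W^0=0.$ Similarly, a left $\La$-module $Y$ is a chain $Y_c\to\dots\to Y_1$ with $Y_i=\eps_iY.$

Let $\T_i\subseteq\prf\La$ be the thick subcategory generated by $\eps_1\La,\dots,\eps_i\La.$ Thus $\T_0=0$ and $\T_c=\prf\La.$

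\begin{lemma}\label{chain}
Let $W$ be a DG $\La$-module with finite-dimensional cohomology.
\begin{itemize}
\item[1)] If $W^{j-1}\to W^j$ is a quasi-isomorphism for all $j>i,$ then $W\in\T_i.$
\item[2)] If all the maps $W^{j-1}\to W^j$ are injective, then $W$ is semi-projective.
\end{itemize}
\end{lemma}
\begin{proof}
Let $W_{(j)}$ be the chain $W^1\to\dots\to W^j=W^j=\dots=W^j.$ There are natural maps $0=W_{(0)}\to W_{(1)}\to\dots\to W_{(c)}=W.$ The cone of the $j$-th map is quasi-isomorphic to $\Cone(W^{j-1}\to W^j)\otimes_S\eps_j\La,$ which proves 1). In case 2) these maps are injective with cokernels $(W^j/W^{j-1})\otimes_S\eps_j\La.$ The cokernels are semi-projective, because $S$ is semisimple.
\end{proof}

\section{The Auslander algebra and frames}\label{secframes}

In this section $\dB=S\oplus J$ is a finite-dimensional DG algebra, where the DG subalgebra $S$ is an ordinary semisimple algebra and $J$ is a DG ideal with $J^c=0,$ $c\ge2.$ If $\dB$ is an ordinary algebra, then so are all the algebras constructed from it below.

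\subsection{The Auslander algebra}
We use the version of the Auslander algebra considered in \cite{KL}. Let $\dE$ consist of the $c\times c$ matrices whose $(i,j)$ entry lies in $J^{\max(i-j,0)}/J^i,$ where $J^0=\dB.$ Matrix multiplication is well defined, because $J^{\max(i-j,0)}J^j\subseteq J^i,$ and it makes $\dE$ a DG algebra. There is a decomposition
\[
\dE=\La\oplus N,\qquad \eps_iN\eps_j=J^{\max(i-j,1)}/J^i,
\]
in which $N$ is a DG ideal. We have $N^c=0$ and $\eps_cN\eps_c=J.$

\begin{lemma}\label{lowers}
The right DG $\La$-module $N$ is semi-projective, and the functor $(-)\Lot_\La N$ sends $\T_i$ to $\T_{i-1}$ for $1\le i\le c.$
\end{lemma}
\begin{proof}
We have $\eps_1N=0.$ For $i\ge2,$ the module $\eps_iN$ is the chain of inclusions
\[
J^{i-1}/J^i\subseteq J^{i-2}/J^i\subseteq\dots\subseteq J/J^i=\dots=J/J^i,
\]
which is constant from position $i-1$ on. Both claims follow from Lemma \ref{chain}.
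\end{proof}

\subsection{Frames}
We now describe the structure that allows us to replace $\La$ by another algebra.

\begin{definition}\label{frame}
A {\sf frame} of length $c$ over $S$ consists of
\begin{itemize}
\item an algebra $G$ of finite global dimension and an idempotent $e\in G$ with $eGe=S;$
\item a chain of $G$-$S$-subbimodules $X^1\subseteq X^2\subseteq\dots\subseteq X^c=Ge;$
\item a chain of maps of $S$-$G$-bimodules $Y_c\to\dots\to Y_2\to Y_1,$ together with isomorphisms of $S$-bimodules $Y_ie\cong S$ compatible with these maps.
\end{itemize}
These data must satisfy the following conditions:
\begin{itemize}
\item[(F1)] $eX^{c-1}=0;$
\item[(F2)] the product $Y_i\cdot X^j\subseteq Y_ie$ is zero for $j<i;$
\item[(F3)] $Y_i\Lot_G(X^j/X^{j-1})=0$ for $j>i.$
\end{itemize}
\end{definition}

\begin{construction}\label{transfer}
Suppose that a frame is given. The two chains make $X=\bigoplus_jX^j$ a $G$-$\La$-bimodule and $Y=\bigoplus_iY_i$ a $\La$-$G$-bimodule. For $y\in Y_i$ and $x\in X^j,$ the product $yx$ lies in $Y_ie=S.$ Put
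\[
\varphi(y\otimes x)=(yx)\,\eps_{ij}\quad\text{if } i\le j,\qquad \varphi(y\otimes x)=0\quad\text{if } i>j.
\]
The element $yx\in S$ does not change when $y$ or $x$ is moved along its chain, and it vanishes for $i>j$ by (F2). Therefore $\varphi:Y\otimes_GX\to\La$ is a map of $\La$-bimodules.

Consider the DG $G$-bimodule
\[
M=X\otimes_\La N\otimes_\La Y
\]
with the multiplication
\begin{equation}\label{product}
(x\otimes\nu\otimes y)(x'\otimes\nu'\otimes y')=x\otimes\nu\,\varphi(y\otimes x')\,\nu'\otimes y'.
\end{equation}
It is a map of DG $G$-bimodules $M\otimes_GM\to M,$ and it is associative because $\dE$ is. We obtain a finite-dimensional DG algebra
\[
\dA=G\oplus M.
\]
The ideal $M$ is nilpotent, since $N^c=0.$ Hence $\dA$ and $G$ have the same semisimple part.
\end{construction}

\begin{proposition}\label{frameres}
There is an isomorphism of DG algebras $e\dA e\cong\dB,$ and every DG $\dA$-module with finite-dimensional cohomology is perfect.
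\end{proposition}
\begin{proof}
By (F1), the chain $eX$ is $0\to\dots\to0\to S,$ so $eX\cong\eps_c\La.$ The chain $Ye$ is constant with value $S,$ so $Ye\cong\La\eps_c.$ Let $y_0\in Y_ce$ correspond to $1\in S.$ Then the map
\[
J=\eps_cN\eps_c\longrightarrow eMe=eX\otimes_\La N\otimes_\La Ye,\qquad \nu\mapsto e\otimes\nu\otimes y_0,
\]
is an isomorphism of DG $S$-bimodules. It is multiplicative by (\ref{product}), since $\varphi(y_0\otimes e)=\eps_c.$ Thus $e\dA e\cong S\oplus J=\dB.$

For the second statement, consider the functors
\[
\Phi_X=(-)\Lot_GX,\qquad \Phi_N=(-)\Lot_\La N,\qquad \Phi_Y=(-)\Lot_\La Y.
\]
The right $\La$-modules $X$ and $N$ are semi-projective by Lemmas \ref{chain} and \ref{lowers}. Hence
\[
(-)\Lot_GM\cong\Phi_Y\Phi_N\Phi_X.
\]
The object $\Phi_X\Phi_Y(\eps_i\La)=Y_i\Lot_GX$ is the chain of complexes $Y_i\Lot_GX^j.$ By (F3) and Lemma \ref{chain}, it belongs to $\T_i.$ Therefore $\Phi_X\Phi_Y$ preserves each subcategory $\T_i.$ The functor $\Phi_X$ sends $\prf G$ to $\T_c,$ and $\Phi_N$ sends $\T_i$ to $\T_{i-1}.$ It follows that $(\Phi_Y\Phi_N\Phi_X)^c$ vanishes on $\prf G,$ and Lemma \ref{nilp} applies.
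\end{proof}

\section{Resolutions with $2n+1$ simple modules}\label{secconstr}

Fix $n\ge1$ and $c\ge2,$ and let $S=S_n.$ We construct a frame of length $c$ over $S$ whose algebra has $2n+1$ simple modules.

\subsection{A star-shaped quiver}
Put $I=\{1,\dots,n\}\times\{1,\dots,c\}.$ For $p=(s,i)\in I$ we write $s(p)=s.$ We write $p\prec q$ if $p=(s,i)$ and $q=(s,j)$ with the same $s$ and $i<j.$

Let $K$ be the path algebra of the quiver with vertices $0,1,\dots,n$ and arrows
\[
a_p\in e_{s(p)}Ke_0\quad(p\in I),\qquad g_s\in e_sKe_0\quad(1\le s\le n).
\]
Here $e_v$ denotes the idempotent of the vertex $v.$ The product of any two arrows is zero, and for $n=1$ we get the Kronecker algebra with $c+1$ arrows. Put
\[
\lambda_{pq}=1\quad\text{for } p\ne q,\qquad\lambda_{pp}=0.
\]
We need the following modules over $K.$

\smallskip
(a) For $q\in I,$ the right module $Z_q$ has a basis $z_q^v\in Z_qe_v,$ $0\le v\le n,$ and
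\[
z_q^{s(p)}a_p=\lambda_{pq}\,z_q^0,\qquad z_q^s\,g_s=0.
\]

(b) For $p\in I,$ the left module $T_p$ is the quotient $Ke_0/\kk a_p.$ Denote the class of $e_0$ by $b_p.$ A basis of $T_p$ consists of $b_p$ and the products $ab_p,$ where $a$ runs over all arrows except $a_p.$

\smallskip
(c) The left module $L$ has a basis consisting of vectors $\ell_q^v\in e_vL$ for $q\in I,$ $0\le v\le n,$ and vectors $o_s\in e_sL$ for $1\le s\le n.$ The arrows act by
\begin{equation}\label{Laction}
a_p\,\ell_q^0=\lambda_{pq}\,\ell_q^{s(p)},\qquad
g_s\,\ell_q^0=\begin{cases}o_s,& s=s(q),\\ 0,& s\ne s(q).\end{cases}
\end{equation}

The module $T_p$ has a projective resolution $Ke_{s(p)}\to Ke_0$ given by right multiplication by $a_p.$ Thus $Z_q\Lot_KT_p$ is the complex $\kk\to\kk$ with differential $\lambda_{pq},$ and
\begin{equation}\label{orth}
Z_q\Lot_KT_p=0\quad\text{for } p\ne q.
\end{equation}

Since $a_p\ell_p^0=0,$ there is a map of left modules $\kappa_p:T_p\to L$ with $\kappa_p(b_p)=\ell_p^0.$ Define pairings between $Z_q$ and $L$ by
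\[
\langle z_q^v,\ell_{q'}^{v'}\rangle=\delta_{qq'}\delta_{vv'},\qquad\langle z_q^v,o_s\rangle=0.
\]
Comparing (a) with (\ref{Laction}), we see that they factor through $Z_q\otimes_KL.$ The image of $\kappa_p$ lies in the span of $o_{s(p)}$ and the vectors $\ell_p^v.$ Hence
\begin{equation}\label{diag}
\langle Z_q,\kappa_p(T_p)\rangle=0\quad\text{for } p\ne q.
\end{equation}

\subsection{The algebras $H$ and $G$}
Consider the $K$-bimodule
\[
H=K\oplus H',\qquad H'=\bigoplus_{p\prec q}T_p\otimes Z_q.
\]
For $x\otimes z\in T_p\otimes Z_q,$ $x'\otimes z'\in T_{p'}\otimes Z_{q'},$ and $\ell\in L,$ put
\begin{equation}\label{Haction}
(x\otimes z)(x'\otimes z')=\langle z,\kappa_{p'}(x')\rangle\,x\otimes z',\qquad
(x\otimes z)\,\ell=\langle z,\ell\rangle\,\kappa_p(x).
\end{equation}
By (\ref{diag}), the first product can be nonzero only if $q=p'.$ In this case $p\prec q',$ so the product lies in $H'.$ The maps $\kappa_p$ are $K$-linear and the pairings are $K$-balanced. It follows that (\ref{Haction}) makes $H$ an associative algebra with a nilpotent ideal $H',$ and makes $L$ a left $H$-module.

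Let $L_s\subseteq L$ be spanned by $o_s$ and the vectors $\ell_q^v$ with $s(q)=s.$ Then $L=L_1\oplus\dots\oplus L_n$ is a decomposition of $H$-modules, which makes $L$ an $H$-$S$-bimodule. We put
\[
G=\begin{pmatrix}H&L\\0&S\end{pmatrix},\qquad e=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Thus $eG=eGe=S$ and $Ge=L\oplus S.$

\begin{lemma}\label{Gsmooth}
The algebra $G$ is split, has $2n+1$ simple modules, and has finite global dimension.
\end{lemma}
\begin{proof}
Since $H'$ is nilpotent, the semisimple part of $G$ is $S_{n+1}\times S_n.$ The functor $(-)\Lot_KH'$ sends $\prf K$ to the thick subcategory generated by all the $Z_q.$ By (\ref{orth}), it sends $Z_p$ to the thick subcategory generated by the $Z_q$ with $p\prec q.$ So this functor is nilpotent, and $H$ has finite global dimension by Lemma \ref{nilp}. The same lemma applies to $G=(H\times S)\oplus L,$ because $L\Lot_{H\times S}L=0.$
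\end{proof}

\begin{remark}
Let $n=1$ and replace the multiplication in $H'$ by zero. The result is one of the algebras $R_{\mathfrak F}$ of \cite[Sec.~4.3]{Or23}. The family $\mathfrak F$ consists of the line $\kk a_p$ and the hyperplane of arrows annihilating $Z_q,$ for each pair $p\prec q.$ The long nonzero products in $H'$ are what produces the chain $Y_c\to\dots\to Y_1$ below.
\end{remark}

\subsection{The frame}
For $1\le j<c,$ let $X^j\subseteq L$ be spanned by all the vectors $o_s$ and all the vectors $\ell_{(s,l)}^v$ with $l\le j.$ Put $X^c=Ge.$ By (\ref{Laction}) and (\ref{Haction}), these are $G$-$S$-subbimodules of $Ge.$

For $p=(s,i)\in I,$ put
\[
\alpha_p=a_p+g_s\in e_sGe_0,\qquad Y_p=e_sG/\alpha_pG,\qquad Y_i=\bigoplus_{s=1}^nY_{(s,i)}.
\]
The direct sum decomposition defines a left action of $S$ on $Y_i.$ If $i<c,$ we write $p^+=(s,i+1)$ and consider the element
\[
u_p=(a_{p^+}b_p)\otimes z_{p^+}^s\in e_sH'e_s.
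\]
We have $z_{p^+}^s\alpha_{p^+}=0,$ and hence $u_p\alpha_{p^+}=0.$ Therefore left multiplication by $u_p$ induces a map $Y_{p^+}\to Y_p.$ Taking the sum over $s,$ we obtain maps of bimodules $Y_{i+1}\to Y_i.$

\begin{proposition}\label{frameex}
These data form a frame of length $c$ over $S_n.$
\end{proposition}
\begin{proof}
Fix $p=(s,i).$ Formula (\ref{Laction}) gives
\begin{equation}\label{alpha}
\alpha_p\,\ell_q^0=\begin{cases}
\ell_q^s,& s(q)\ne s,\\
\ell_q^s+o_s,& s(q)=s,\ q\ne p,\\
o_s,& q=p.
\end{cases}
\end{equation}
Thus the map $\alpha_p:e_0L\to e_sL$ is injective, and its image is spanned by all the basis vectors of $e_sL$ except $\ell_p^s.$

It follows that $Y_pe=e_sL/\alpha_pL$ is one-dimensional and is spanned by the class of $\ell_p^s\in L_s.$ These classes define isomorphisms of $S$-bimodules $Y_ie\cong S.$ They are compatible with the maps $Y_{i+1}\to Y_i,$ because
\[
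u_p\,\ell_{p^+}^s=\kappa_p(a_{p^+}b_p)=a_{p^+}\ell_p^0=\ell_p^s.
\]

Condition (F1) holds since $X^{c-1}\subseteq L.$ The product $Y_p\cdot X^j$ is the image of $e_sX^j$ in $Y_pe.$ For $j<i,$ the space $e_sX^j$ is spanned by basis vectors different from $\ell_p^s,$ so this image is zero. This proves (F2).

To check (F3), we first show that the sequence
\begin{equation}\label{Yres}
0\longrightarrow e_0G\stackrel{\alpha_p}{\longrightarrow}e_sG\longrightarrow Y_p\longrightarrow0
\end{equation}
is exact. We have $e_0G=e_0K\oplus e_0H'\oplus e_0L,$ and multiplication by $\alpha_p\in K$ respects the decomposition $K\oplus H'\oplus L.$ It is injective on $e_0K=\kk e_0,$ and it is injective on $e_0L$ by (\ref{alpha}). As a left $K$-module, $H'$ is a direct sum of modules $T_q.$ We have $e_0T_q=\kk b_q,$ and $\alpha_pb_q\ne0$ because it involves the basis vector $g_sb_q.$ Hence $\alpha_p$ is injective on $e_0H'$ as well.

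By (\ref{Yres}), the object $Y_p\Lot_G(X^j/X^{j-1})$ is the two-term complex
\[
e_0(X^j/X^{j-1})\stackrel{\alpha_p}{\longrightarrow}e_s(X^j/X^{j-1}).
\]
Let $i<j\le c.$ Then $o_s\in X^{j-1},$ and the two terms have bases given by the classes of $\ell_q^0$ and $\ell_q^s,$ respectively, where $q=(r,j)$ and $1\le r\le n.$ None of these $q$ equals $p.$ By (\ref{alpha}), the differential sends the first basis to the second, which proves (F3).
\end{proof}

\subsection{Resolutions of algebras and DG algebras}
We can now prove the main results.

\begin{theorem}\label{main}
Let $B$ be a finite-dimensional algebra with $n$ simple modules over a field $\kk.$
\begin{itemize}
\item[1)] If $B$ is split, then $B\cong eAe$ for a split algebra $A$ of finite global dimension with exactly $2n+1$ simple modules.
\item[2)] If $\kk$ is algebraically closed, then $B$ has a resolution with $2n+1$ simple modules.
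\item[3)] If $\kk$ is perfect, then $B$ has a resolution with $3n$ simple modules.
\end{itemize}
\end{theorem}
\begin{proof}
1) Write $B=S_n\oplus J$ and choose $c\ge2$ with $J^c=0.$ Apply Construction \ref{transfer} to the frame of Proposition \ref{frameex}. We obtain an ordinary algebra $A=G\oplus M$ with semisimple part $S_{2n+1}.$ It is a resolution of $B$ by Proposition \ref{frameres}.

2) The basic algebra of $B$ is split, so it has a resolution $(A,e)$ as in 1). Then $B$ is the endomorphism algebra of a projective $A$-module $P.$ The endomorphism algebra of $P\oplus A$ is a resolution of $B$ that is Morita equivalent to $A.$

3) By the Wedderburn principal theorem, $B=S\oplus J$ with $S$ semisimple. Take the frame of Proposition \ref{frameex} over $S_1=\kk$ and tensor all its data with $S.$ Since $G$ is split, the semisimple part of $G\otimes S$ is $S_3\otimes S.$ It has a finite projective resolution obtained from one over $G,$ so $G\otimes S$ has finite global dimension. Conditions (F1)--(F3) are preserved. We get a frame over $S$ with $3n$ simple modules and conclude as in 1).
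\end{proof}

\begin{theorem}\label{mainDG}
Let $\dB$ be a split finite-dimensional DG algebra with semisimple part $S_n.$ Then there are a smooth split finite-dimensional DG algebra $\dA$ with semisimple part $S_{2n+1}$ and an idempotent $e\in S_{2n+1}$ such that $e\dA e\cong\dB.$ In particular, there is a smooth realization $\prf\dB\hookrightarrow\prf\dA$ with $K_0(\prf\dA)\cong\mathbb Z^{2n+1}.$
\end{theorem}
\begin{proof}
We again apply Construction \ref{transfer} to the frame of Proposition \ref{frameex}. The radical of $\dA$ is the sum of $M$ and the radical of $G,$ so $\dA$ is split. By Proposition \ref{frameres}, we have $e\dA e\cong\dB,$ and the DG $\dA$-module $S_{2n+1}$ is perfect. A split finite-dimensional DG algebra whose semisimple part is a perfect module is smooth \cite[Cor.~3.12]{Or23}, and its Grothendieck group is then freely generated by the simple modules \cite[Sec.~5.1]{Or23}. The functor $(-)\Lot_{\dB}e\dA$ is fully faithful, because $e\dA$ is a direct summand of $\dA$ with DG endomorphism algebra $\dB.$
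\end{proof}

\begin{example}
Let $B$ be a split local algebra. Put $\mu=c(c-1)/2$ and $\rho=\sum_{j=2}^c\dim J/J^j.$ With respect to the idempotents $e_0,e_1,e,$ the Cartan matrix of $A$ is
\[
\begin{pmatrix}1+\mu&\mu&c\\ c+1+\mu c&1+\mu c&c+1\\ 0&0&1\end{pmatrix}
+\begin{pmatrix}\rho\\ \rho\\ \dim J\end{pmatrix}
\begin{pmatrix}c+\mu(c-1)&1+\mu(c-1)&1\end{pmatrix}.
\]
The two summands are the contributions of $G$ and $M,$ and the row vector is the common dimension vector of the modules $Y_i.$ In particular, $\dim A$ is bounded by a polynomial in $\dim B$ if $c$ is chosen minimal.
\end{example}

\section{Lower bounds for the number of simple modules}\label{seclower}

\subsection{The Grothendieck group}
The first bound is a standard argument with Grothendieck groups (cf. \cite{DITV}).

\begin{proposition}\label{lower}
Let $B$ be an algebra with $n$ simple modules, and let $r$ be the minimal number of generators of the cokernel of its Cartan matrix. Then every resolution of $B$ has at least $n+r$ simple modules. In particular, if $B=B'\otimes\kk[x]/x^2,$ then every resolution has at least $2n$ simple modules.
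\end{proposition}
\begin{proof}
The functor (\ref{restr}) induces a surjection $K_0(\prf A)\to K_0(\md B).$ The source is generated by the indecomposable projective $A$-modules. Exactly $n$ of them are summands of $eA,$ and these are sent to projective $B$-modules. Hence the remaining ones generate the cokernel of the Cartan matrix. For $B=B'\otimes\kk[x]/x^2$ all entries of this matrix are even, so $r=n.$
\end{proof}

\subsection{Truncated polynomial algebras}
For a local algebra, Proposition \ref{lower} allows two simple modules. The algebra $\kk[x]/x^2$ does have such resolutions \cite[Sec.~5.3]{Or23}. We now show that the third simple module is needed in general.

Suppose that $(A,e)$ is a split resolution of $B=\kk[x]/x^m$ with two simple modules. Put $f=1-e,$ $U=fAe,$ and $V=eAf.$ The quiver of $A$ has no loops \cite{Ig}, so $A/AeA=\kk.$

Let $\dR$ be the DG algebra obtained from $A$ by freely adjoining an element $\xi=e\xi e$ of degree $-1$ with $d\xi=e.$ This is the Drinfeld quotient \cite{Dr}, and $\prf\dR$ is the idempotent completion of $\prf A/\prf B.$ As a complex, $\dR$ is the cone of the map $Ae\Lot_BeA\to A,$ where the source is computed by the bar construction. Write $H_i=H^{-i}(\dR).$ Then
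\begin{equation}\label{homology}
H_0=\kk,\qquad H_1=\Ker(U\otimes_BV\to fAf),\qquad H_2=\Tor_1^B(U,V).
\end{equation}

\begin{lemma}\label{equal}
We have $\dim H_1=\dim H_2.$
\end{lemma}
\begin{proof}
Let $E$ and $E'$ be the simple right and left $A$-modules corresponding to $f.$ Any $A$-module annihilated by $e$ is a direct sum of copies of $E.$ For an $A$-module $W,$ put $t_i(W)=\dim\Tor_i^A(W,E').$ Let $\delta\ge0$ be the largest integer with $t_\delta(E)\ne0.$

Consider an exact sequence
\begin{equation}\label{four}
0\to E^{\oplus h}\to W_1\to P\to W_0\to0
\end{equation}
in which $P$ is projective and $P\otimes_AE'\to W_0\otimes_AE'$ is injective. If $Q\subseteq P$ is the image of $W_1,$ then $t_i(Q)=t_{i+1}(W_0)$ for all $i\ge0.$ The long exact sequence for $0\to E^{\oplus h}\to W_1\to Q\to0$ now shows that
\begin{itemize}
\item[(i)] $t_i(W_1)\le t_{i+1}(W_0)$ for $i>\delta;$
\item[(ii)] if $t_i(W_0)=0$ for all $i>\delta,$ then $t_\delta(W_1)=h\,t_\delta(E).$
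\end{itemize}

For a $B$-module $C,$ put $C^!=C\otimes_BeA.$ If $C$ is free, then $t_i(C^!)=0$ for all $i.$ A projective cover $F\to C$ with kernel $\Omega C$ gives an exact sequence
\[
0\to\Tor_1^B(C,eA)\to(\Omega C)^!\to F^!\to C^!\to0.
\]
Its first term is annihilated by $e.$ So it has the form (\ref{four}) with $h=\dim\Tor_1^B(C,V).$ Over $\kk[x]/x^m$ the modules $\Omega^2C$ and $C$ agree up to free summands. Hence (i) gives $t_i(C^!)\le t_{i+2}(C^!)$ for $i>\delta.$ Since $A$ has finite global dimension, we conclude that $t_i(C^!)=0$ for all $C$ and all $i>\delta.$ Applying (ii) with $C=\Omega U,$ we obtain
\[
t_\delta(U^!)=t_\delta((\Omega^2U)^!)=\dim\Tor_2^B(U,V)\cdot t_\delta(E).
\]

On the other hand, the sequence $0\to H_1\to U^!\to fA\to E\to0$ also has the form (\ref{four}). By (ii), it gives $t_\delta(U^!)=\dim H_1\cdot t_\delta(E).$ Therefore $\dim H_1=\dim\Tor_2^B(U,V).$

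Finally, $\Tor_1^B(U,V)$ and $\Tor_2^B(U,V)$ have the same dimension. It is enough to check this for a summand $B/x^a$ of $U$ with $0<a<m.$ In that case the periodic resolution shows that both dimensions equal $\dim V-\dim x^aV-\dim x^{m-a}V.$
\end{proof}

We combine this lemma with two theorems of Keller on Hochschild homology. First, a split algebra of finite global dimension has the same Hochschild homology as its semisimple part \cite[Prop.~2.5]{Ke98}. Thus $\HH_0(A)=\kk^2$ and $\HH_i(A)=0$ for $i>0.$ Second, the localization theorem \cite{Ke98, Ke99} gives a long exact sequence
\begin{equation}\label{local}
\dots\to\HH_i(B)\to\HH_i(A)\to\HH_i(\dR)\to\HH_{i-1}(B)\to\cdots.
\end{equation}

\begin{theorem}\label{sharp}
For $m\ge5,$ the algebra $\kk[x]/x^m$ has no split resolution with fewer than three simple modules.
\end{theorem}
\begin{proof}
A resolution with one simple module would be Morita equivalent to $B,$ which has infinite global dimension. So suppose that $A$ has two simple modules, and keep the notation above. Put $h=\dim H_1=\dim H_2.$

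We have $\HH_0(B)=B$ and $\HH_0(\dR)=\kk.$ The periodic resolution of $B$ by free bimodules of rank one gives $\dim\HH_2(B)\le m.$ Hence (\ref{local}) implies
\begin{equation}\label{HHR}
\dim\HH_1(\dR)=m-1,\qquad\dim\HH_3(\dR)\le m.
\end{equation}

The DG algebra $\dR$ is concentrated in nonpositive degrees. Filtering its Hochschild complex by the number of tensor factors, we obtain a first quadrant spectral sequence converging to $\HH_*(\dR).$ Its term $E^2_{i,j}$ is the part of internal degree $j$ in the $i$-th Hochschild homology of the graded algebra $H_*=\bigoplus_jH_j.$ Since $H_0=\kk,$ this homology is computed by the normalized complex with terms $H_*\otimes H_{\ge1}^{\otimes i}.$ In particular, $E^2_{i,j}=0$ for $j<i.$ The differentials have the form $E^r_{i,j}\to E^r_{i-r,j+r-1},$ so the terms $E^2_{0,1}$ and $E^2_{1,2}$ survive to $E^\infty.$

The only nonzero term of total degree one is $E^2_{0,1}=H_1.$ Therefore $h=m-1.$ In internal degree two, the normalized complex is
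\[
\kk\otimes H_1\otimes H_1\stackrel{b}{\longrightarrow}(H_1\otimes H_1)\oplus(\kk\otimes H_2)\longrightarrow H_2.
\]
Its Euler characteristic is zero, so $\dim E^2_{1,2}\ge\dim\Ker b.$ The elements of $H_1$ are odd, and hence
\[
b(1\otimes u\otimes v)=u\otimes v-v\otimes u-1\otimes uv.
\]
Thus $b$ sends the space of symmetric tensors, of dimension $h(h+1)/2,$ to the space $\kk\otimes H_2,$ of dimension $h.$ Together with (\ref{HHR}), this gives
\[
m\ge\dim E^2_{1,2}\ge\frac{h(h-1)}2=\frac{(m-1)(m-2)}2,
\]
which is false for $m\ge5.$
\end{proof}

\begin{corollary}
Let $\kk$ be algebraically closed. The least number $l$ such that every finite-dimensional local $\kk$-algebra has a resolution with at most $l$ simple modules is equal to $3.$
\end{corollary}
\begin{proof}
Theorem \ref{main} gives $l\le3.$ The basic algebra of a resolution of $\kk[x]/x^5$ is a split resolution of the same algebra, so $l\ge3$ by Theorem \ref{sharp}.
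\end{proof}

\section{Algebras with two simple modules and dimension}\label{sectwo}

\subsection{A semiorthogonal decomposition}
Let $B$ be a split algebra with $n$ simple modules, and let $A=G\oplus M$ be the resolution constructed in Theorem \ref{main}. Consider the complementary algebra
\[
A_0=(1-e)A(1-e).
\]
It is split and has $n+1$ simple modules. Denote by $E_1,\dots,E_n$ the simple $A$-modules that are not annihilated by $e.$

\begin{proposition}\label{sod}
The modules $E_1,\dots,E_n$ are mutually orthogonal exceptional objects, and there is a semiorthogonal decomposition
\[
\prf A=\langle E_1,\dots,E_n,\ \prf A_0\rangle.
\]
The algebra $A_0$ has finite global dimension.
\end{proposition}
\begin{proof}
Regard $S$ as a quotient algebra of $A$ and of $G.$ As a right module, it is $E_1\oplus\dots\oplus E_n.$ The resolutions (\ref{Yres}) show that $Y\Lot_GS=0.$ Since $X\otimes_\La N$ is projective over $\La,$ we get $M\Lot_GS=0,$ and hence $A\Lot_GS\cong S.$ The right $G$-module $S=eG$ is projective. Therefore
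\[
S\Lot_AS\cong S\Lot_GS\cong S.
\]
By duality, $\Ext^i_A(S,S)=0$ for all $i>0.$ So the $E_s$ are exceptional and mutually orthogonal, and they generate an admissible subcategory.

Its left orthogonal consists of the perfect complexes whose minimal models contain no summands of $eA.$ This is the thick subcategory generated by $(1-e)A,$ which is equivalent to $\prf A_0.$

The functor $W\mapsto W(1-e)$ from $\prf A$ to $\D^b(\md A_0)$ is essentially surjective. It annihilates the $E_s$ and sends $(1-e)A$ to $A_0.$ Hence every $A_0$-module is perfect.
\end{proof}

Thus every split local algebra is the endomorphism algebra of an object in a category glued from $\prf\kk$ and the derived category of a smooth algebra with two simple modules.

\subsection{Dimension}
The {\sf dimension} of a triangulated category $\T$ is the least $d$ such that all of $\T$ is obtained from one object by shifts, finite sums, direct summands, and $d$ successive cones \cite{Ro08}. It cannot increase under an essentially surjective exact functor, and
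\[
\dim\langle\T',\T''\rangle\le\dim\T'+\dim\T''+1
\]
for any semiorthogonal decomposition. The categories $\prf R_{\mathfrak F}$ have dimension at most $3$ \cite[Sec.~5.3]{Or23}. No such bound holds for all smooth algebras with two simple modules.

\begin{theorem}\label{dimension}
For every $d,$ there is a split algebra $A_0$ of finite global dimension with two simple modules such that $\dim\prf A_0\ge d.$
\end{theorem}
\begin{proof}
Let $B$ be the exterior algebra on $d+2$ generators, regarded as an ordinary local algebra. Its stable module category has dimension $d+1$ by \cite{Ro06}, and this category is a quotient of $\D^b(\md B).$ Let $A$ be the resolution constructed in Theorem \ref{main}. Since the functor (\ref{restr}) is essentially surjective, we have $\dim\prf A\ge d+1.$ By Proposition \ref{sod}, $\prf A=\langle E_1,\prf A_0\rangle,$ where $A_0$ has two simple modules and finite global dimension. The first component has dimension zero, so $\dim\prf A_0\ge d.$
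\end{proof}

\subsection{Final remarks}
A category with a full exceptional collection of length $l$ has dimension at most $l-1.$ By the argument above, a resolution of the exterior algebra on $r$ generators that has such a collection has at least $r$ simple modules. So Theorem \ref{main} would be false if the resolution were required to be quasi-hereditary.

The algebra $B$ is one of the three local algebras at the vertices of its three-vertex resolution. Hence the construction is at most three-to-one on isomorphism classes of split local algebras. In this sense, the classification of smooth algebras with three simple modules contains the classification of all split local algebras.

Several questions remain open. For $n\ge2,$ the optimal bound for split algebras is either $2n$ or $2n+1,$ and we do not know which. We also do not know whether the lower bound $n+r$ of Proposition \ref{lower} is attained for every $B$ up to an absolute constant. Finally, Construction \ref{transfer} uses the splitting $\dB=S\oplus J.$ It therefore does not cover rings such as $\mathbb Z/p^c,$ or DG algebras whose radical is not preserved by the differential.

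\begin{thebibliography}{CLMS}

\bibitem[Au]{Au} M.~Auslander, \emph{Representation dimension of Artin algebras}, Queen Mary College Mathematics Notes, London, 1971.

\bibitem[CLMS]{CLMS} C.~Cibils, M.~Lanzilotta, E.~N.~Marcos, A.~Solotar, \emph{Split bounded extension algebras and Han's conjecture}, Pacific J. Math. \textbf{307} (2020), 63--77.

\bibitem[DITV]{DITV} H.~Dao, O.~Iyama, R.~Takahashi, C.~Vial, \emph{Non-commutative resolutions and Grothendieck groups}, J. Noncommut. Geom. \textbf{9} (2015), 21--34.

\bibitem[DR]{DR} V.~Dlab, C.~M.~Ringel, \emph{Every semiprimary ring is the endomorphism ring of a projective module over a quasi-hereditary ring}, Proc. Amer. Math. Soc. \textbf{107} (1989), 1--5.

\bibitem[Dr]{Dr} V.~Drinfeld, \emph{DG quotients of DG categories}, J. Algebra \textbf{272} (2004), 643--691.

\bibitem[G]{G} E.~L.~Green, \emph{Remarks on projective resolutions}, in: Representation theory II, Lecture Notes in Math. \textbf{832}, Springer, 1980, 259--279.

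\bibitem[Ha]{Ha} D.~Happel, \emph{A family of algebras with two simple modules and Fibonacci projective dimensions}, Arch. Math. \textbf{57} (1991), 133--139.

\bibitem[Ig]{Ig} K.~Igusa, \emph{Notes on the no loops conjecture}, J. Pure Appl. Algebra \textbf{69} (1990), 161--176.

\bibitem[Ke98]{Ke98} B.~Keller, \emph{Invariance and localization for cyclic homology of DG algebras}, J. Pure Appl. Algebra \textbf{123} (1998), 223--273.

\bibitem[Ke99]{Ke99} B.~Keller, \emph{On the cyclic homology of exact categories}, J. Pure Appl. Algebra \textbf{136} (1999), 1--56.

\bibitem[KK]{KK} E.~Kirkman, J.~Kuzmanovich, \emph{Algebras with large homological dimensions}, Proc. Amer. Math. Soc. \textbf{109} (1990), 903--906.

\bibitem[KL]{KL} A.~Kuznetsov, V.~A.~Lunts, \emph{Categorical resolutions of irrational singularities}, Int. Math. Res. Not. (2015), no.~13, 4536--4625.

\bibitem[MY]{MY} H.~Minamoto, K.~Yamaura, \emph{Homological dimension formulas for trivial extension algebras}, J. Pure Appl. Algebra \textbf{224} (2020), 106344.

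\bibitem[Or20]{Or20} D.~Orlov, \emph{Finite-dimensional differential graded algebras and their geometric realizations}, Adv. Math. \textbf{366} (2020), 107096.

\bibitem[Or23]{Or23} D.~Orlov, \emph{Smooth DG algebras and twisted tensor product}, Russian Math. Surveys \textbf{78} (2023), no.~5. We use the numbering of the arXiv version.

\bibitem[Ro06]{Ro06} R.~Rouquier, \emph{Representation dimension of exterior algebras}, Invent. Math. \textbf{165} (2006), 357--367.

\bibitem[Ro08]{Ro08} R.~Rouquier, \emph{Dimensions of triangulated categories}, J. K-Theory \textbf{1} (2008), 193--256.

\end{thebibliography}

\end{document}
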